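\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\pD}{{}^pD}
\newcommand{\ptau}{{}^p\tau}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
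\DeclareMathOperator{\Proj}{Proj}

\title[Lyubeznik numbers of toric Fano varieties]{Lyubeznik numbers of toric Fano varieties depend on the embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Lyubeznik numbers of the affine cone over a complex projective $d$-fold with rational singularities can depend on the embedding. Each number that can do so already does for a toric Fano variety with Gorenstein terminal singularities, and examples exist exactly when $d\geq 5$. We also show that a normal weighted homogeneous isolated singularity is the only transversal singularity of some projective variety with dependent Lyubeznik numbers if and only if it is not a rational homology manifold.
\end{abstract}

\maketitle

\section{Introduction}

Lyubeznik \cite{L} used the Bass numbers of local cohomology modules to attach a table of integers to every Noetherian local ring containing a field. We consider these integers at the vertex of a cone. Unless stated otherwise, varieties are complex, irreducible and of positive dimension. For a projective variety $X\subset\bP^{N-1}$ with affine cone $C(X)$ and homogeneous ideal $I\subset R=\bC[x_1,\dots,x_N]$, the Lyubeznik numbers are
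\[
\lambda_{k,j}(C(X))=\dim_\bC\Ext^k_R(\bC,H^{N-j}_IR),\qquad k,j\geq 0.
\]
Lyubeznik asked whether they are invariants of $X$ alone.

Zhang \cite{Z} proved that they are in positive characteristic. Over $\bC$, the same is true for smooth $X$ by Garc\'ia L\'opez--Sabbah \cite{GLS} and Switala \cite{S}, and for rational homology manifolds by Reichelt--Saito--Walther \cite[Corollary 1.8]{RSW}. The last class contains all simplicial toric varieties. Further positive results, for some varieties of Picard number one or of dimension at most four, are in \cite{RWZ}. In the other direction, reducible counterexamples were found in \cite{RSW}. Wang \cite{W} turned them into irreducible ones. His varieties are not normal, and he asked for a normal example. We use his terminology.

\begin{defn}
A projective variety $X$ has \textbf{dependent $(k,j)$-Lyubeznik number} if two projective embeddings of $X$ give different values of $\lambda_{k,j}(C(X))$. It has \textbf{dependent Lyubeznik numbers} if this happens for some pair $(k,j)$.
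\end{defn}

Our main result finds dependence among toric varieties, and determines all the dimensions and positions in which rational singularities allow it.

\begin{theorem}\label{thm_main}
For integers $d\geq 1$ and $k,j\geq 0$, the following are equivalent.
\begin{enumerate}
\item Some projective variety of dimension $d$ with rational singularities has dependent $(k,j)$-Lyubeznik number.
\item Some toric Fano variety of dimension $d$ with Gorenstein terminal singularities has dependent $(k,j)$-Lyubeznik number.
\item Either $k+5\leq j\leq d$, or $j=d+1$ and $2\leq k\leq d-3$.
\end{enumerate}
In particular, each of the two classes contains a $d$-dimensional variety with dependent Lyubeznik numbers if and only if $d\geq 5$.
\end{theorem}

The smallest example is a bundle over $\bP^1\times\bP^1$ whose fibre is the threefold $u_1v_1=u_2v_2=u_3v_3$ in $\bP^5$. Its number $\lambda_{0,5}=\lambda_{2,6}$ takes the values $3$ and $5$ (Example \ref{ex_five}). The embeddings in Theorem \ref{thm_main} can be taken projectively normal. Thus the Lyubeznik numbers of the normal toric ring of a lattice polytope are not determined by its normal fan. The closest earlier toric result is due to Kim and Venkatesh \cite{KiV}. They relate the local cohomological dimension of a toric cone to Lefschetz maps, and show that it is not determined by the face lattice.

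Our second result is a converse to the theorem of \cite{RSW} on rational homology manifolds. An affine variety $Z$ is \emph{weighted homogeneous} if its coordinate ring is nonnegatively graded with degree zero part $\bC$. We denote its vertex by $0$.

\begin{theorem}\label{thm_sing}
Let $Z$ be a normal weighted homogeneous variety that is smooth outside $0$, and let $s\geq 0$. The following are equivalent.
\begin{enumerate}
\item There is a projective variety with dependent Lyubeznik numbers whose germ at every singular point is analytically isomorphic to $(Z\times\bC^s,0)$.
\item $Z$ is not a rational homology manifold, and $s\geq 2$.
\end{enumerate}
\end{theorem}

The theorem is false for general normal isolated singularities (Remark \ref{rmk_cusp}).

The proofs start from the description of Lyubeznik numbers by perverse sheaves in \cite{RSW}, which we use to express all of them through ranks of Lefschetz maps (Proposition \ref{prop_formula}). The independence statements then follow from hard Lefschetz and a weight argument. For the examples, we adopt from \cite[\S2.1]{RSW} the idea of making a Lefschetz map drop rank for ample classes tied to one fixed line bundle. We achieve this by suspending a variety through an equation $uv=q(y)$ and twisting the result over a product of two projective spaces (Proposition \ref{prop_susp}).

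\section{Lyubeznik numbers and Lefschetz maps}

All complexes are bounded and constructible, with $\bQ$-coefficients. We write $D^{\geq m}$ and $\pD^{\geq m}$ for the standard and perverse $t$-structures, and we use the following facts freely (see \cite{BBD,D}). We have $D^{\geq m}\subset\pD^{\geq m}$ and $\pD^{\leq m}\subset D^{\leq m}$. A complex in $\pD^{\geq m}$ with support of dimension at most $s$ lies in $D^{\geq m-s}$. For $G\in\pD^{\geq m}(X)$ and a closed algebraic subset $S\subset X$,
\begin{equation}\label{eq_support}
H^a_S(X,G)=0\quad\text{for }a<m-\dim S.
\end{equation}
If $X$ is affine, then also $H^a_c(X,G)=0$ for $a<m$ (Artin vanishing). Finally, $\bQ_X[\dim X]$ is perverse if $X$ is a local complete intersection or a rational homology manifold.

For any variety $X$, put
\[
P^j_X=\pH^j(\bQ_X),\qquad T^j_X=\ptau_{\geq j}\bQ_X.
\]
Both vanish for $j>\dim X$. The next statement is the Verdier dual form of a result of Reichelt--Saito--Walther.

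\begin{prop}[{\cite[Proposition 1]{RSW}}]
For every embedded projective variety $X$, we have $\lambda_{k,j}(C(X))=\dim\sH^{-k}(P^j_{C(X)})_0$.
\end{prop}

Let $U_X=C(X)\setminus\{0\}$, let $\pi:U_X\to X$ be the projection, and let $L$ be the hyperplane class. For a complex $G$ on $X$, put
\[
r^a(G)=r^a(G,L)=\rank\big(L:H^a(X,G)\to H^{a+2}(X,G)\big).
\]
We write $\equiv$ between two functions of the embedding whose difference is constant. The Gysin sequence of $\pi$ gives
\begin{equation}\label{eq_gysin}
\dim H^a(U_X,\pi^*G)\equiv-r^{a-1}(G)-r^{a-2}(G).
\end{equation}

Since $X$ is connected and of positive dimension, $\lambda_{k,j}=0$ for $j\leq 1$ by \cite[Theorem 7.5]{H}. For $j\geq 2$ we have the following formulas, the first of which is contained in \cite[Propositions 2 and 3]{RSW}.

\begin{prop}\label{prop_formula}
For $j\geq 2$, the Lyubeznik numbers of $C(X)$ satisfy
\begin{align*}
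\lambda_{k,j}&\equiv-r^{-k}(P^{j-1}_X)-r^{-k-1}(P^{j-1}_X)\qquad(k\geq 2),\\
\lambda_{0,j}&\equiv-r^{j-2}(T^j_X)-r^{j-3}(T^j_X),\\
\lambda_{1,j}&\equiv r^{j-3}(T^{j-1}_X)-r^{j-3}(T^j_X)-r^{-2}(P^{j-1}_X).
\end{align*}
\end{prop}

\begin{proof}
Write $C=C(X)$. As $\pi^*[1]$ is $t$-exact, the restrictions of $P^j_C$ and $T^j_C$ to $U_X$ are $\pi^*P^{j-1}_X[1]$ and $\pi^*T^{j-1}_X$. These have the same cohomology on $U_X$ as on a small punctured neighbourhood of $0$. So \eqref{eq_support} gives $\lambda_{k,j}=\dim H^{1-k}(U_X,\pi^*P^{j-1}_X)$ for $k\geq 2$, and \eqref{eq_gysin} gives the first formula.

Next we claim that, for $j\geq 2$,
\begin{equation}\label{eq_stalk}
\sH^a(T^j_C)_0=\begin{cases}H^a(U_X,\pi^*T^{j-1}_X)&\text{if }a\leq j-2,\\ 0&\text{if }a\geq j-1.\end{cases}
\end{equation}
The first case again follows from \eqref{eq_support}. In the second case, the group sits in an exact sequence between $\sH^a(\bQ_C)_0=0$ and $\sH^{a+1}(\ptau_{\leq j-1}\bQ_C)_0=0$.

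By \eqref{eq_stalk}, the triangle $P^j_C[-j]\to T^j_C\to T^{j+1}_C\xrightarrow{+1}$ yields $\lambda_{0,j}=\dim H^{j-1}(U_X,\pi^*T^j_X)$. This gives the second formula. Let $\chi_j$ be the Euler characteristic of the stalk $(T^j_C)_0$. By \eqref{eq_gysin} and \eqref{eq_stalk}, we have $\chi_j\equiv(-1)^{j-1}r^{j-3}(T^{j-1}_X)$. The same triangle shows that
\[
\sum_{k\geq0}(-1)^k\lambda_{k,j}=(-1)^j(\chi_j-\chi_{j+1})\equiv-r^{j-3}(T^{j-1}_X)-r^{j-2}(T^j_X).
\]
The first formula gives $\sum_{k\geq 2}(-1)^k\lambda_{k,j}\equiv-r^{-2}(P^{j-1}_X)$. Solving for $\lambda_{1,j}$ proves the third formula.
\end{proof}

The ranks $r^a(G,L)$ make sense for every ample class $L$, and they do not change when $L$ is replaced by a very ample multiple. Fix an ample divisor class $L$ and a nef divisor class $\gamma$. By semicontinuity, $r^a(G,L+t\gamma)\geq r^a(G,L)$ for all integers $t\gg0$. We say that $r^a(G)$ \textbf{jumps} if this inequality is strict for $t\gg0$. In each of the first two formulas the two ranks have the same sign, so we obtain the following.

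\begin{cor}\label{cor_jump}
Let $j\geq 2$. If $r^{j-2}(T^j_X)$ or $r^{j-3}(T^j_X)$ jumps, then $X$ has dependent $(0,j)$-Lyubeznik number. If $k\geq 2$ and $r^{-k}(P^{j-1}_X)$ jumps, then $X$ has dependent $(k,j)$-Lyubeznik number.
\end{cor}

\section{The independent numbers}

We need three results on mixed Hodge modules; see \cite{Sa1} and \cite[\S4]{Sa2}. The first is hard Lefschetz: if $M$ is a pure Hodge module on a projective variety $X$, then every ample class is injective on $H^a(X,M)$ for $a<0$. The second is the decomposition theorem. The third is that a complex has weights $\leq w$ if and only if, for every $a$, the stalks of its $a$-th cohomology sheaf have weights $\leq w+a$.

Let $X$ be projective of dimension $d$. Define $\Delta$ by the triangle
\[
\Delta\to\bQ_X\to\IC_X[-d]\xrightarrow{+1}
\]
of complexes of mixed Hodge modules. Up to a shift, this complex and its weights are studied by Park and Popa \cite{PP}. It vanishes on every open set that is a rational homology manifold. For $j<d$ we have $\pH^j(\Delta)=P^j_X$. Hence for $j\leq d$ there is a triangle
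\[
\ptau_{\geq j}\Delta\to T^j_X\to\IC_X[-d]\xrightarrow{+1}.
\]

\begin{lemma}\label{lem_IH}
If $a\leq j-2$ and $\ptau_{\geq j}\Delta\in D^{\geq a+1}$, then $r^a(T^j_X)$ is independent of the ample class.
\end{lemma}

\begin{proof}
We may assume that $j\leq d$. Then $H^a(X,T^j_X)$ embeds in $IH^a(X)$. Since $a<d$, every ample class is injective on both groups.
\end{proof}

The following extends a remark after \cite[Corollary 1.8]{RSW}, which treats isolated singularities with $\bQ_X[d]$ perverse.

\begin{prop}\label{prop_small}
If $X$ is a rational homology manifold outside a closed algebraic subset of dimension at most one, then its Lyubeznik numbers are independent of the embedding.
\end{prop}

\begin{proof}
The support of $\Delta$ has dimension at most one. So $\ptau_{\geq j}\Delta\in D^{\geq j-1}$, and Lemma \ref{lem_IH} applies whenever $a\leq j-2$. For $k\geq2$, we have $H^{-k}(X,P^j_X)=0$ if $j<d$, and $r^{-k}(P^d_X)=r^{d-k}(T^d_X)$. Thus every rank in Proposition \ref{prop_formula} is constant.
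\end{proof}

The support estimate in the next lemma is closely related to the bound of Dao and Takagi \cite{DT} for rings of depth three.

\begin{lemma}\label{lem_rational}
Suppose that $X$ has rational singularities.
\begin{enumerate}
\item For every $j$, we have $\dim\Supp\pH^j(\Delta)\leq j-3$ and $\ptau_{\geq j}\Delta\in D^{\geq 3}$.
\item If $j<d$ and $k\geq\max(2,j-3)$, then every ample class is injective on $H^{-k}(X,P^j_X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be a projective resolution of $X$, and let $E$ be one of its fibres. Since $\rho_*\sO=\sO$ and $R^1\rho_*\sO=R^2\rho_*\sO=0$, the exponential sequence shows that $R^1\rho_*\bZ=0$ and that $R^1\rho_*\sO^*\to R^2\rho_*\bZ$ is surjective. Thus $E$ is connected, $H^1(E)=0$, and $H^2(E)$ is spanned by Chern classes of line bundles. In particular, $H^2(E)$ is pure of weight $2$.

Now $\IC_X[-d]$ is a direct summand of $R\rho_*\bQ$. It follows that $\Delta\in D^{\geq 3}$, that $\sH^a(\Delta)=\sH^{a-1}(\IC_X[-d])$ for $a\geq3$, and that the stalks of $\sH^3(\Delta)$ are pure of weight $2$. As $\IC_X[-d]$ has weight $0$, the stalk criterion shows that $\Delta$ has weights $\leq-1$.

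(1) Since $D^{\geq3}\subset\pD^{\geq3}$, we have $\pH^j(\Delta)=0$ for $j\leq 2$. For $j\geq3$, let $X'$ be a general linear section of codimension $j-2$. It is transversal to a Whitney stratification adapted to $\Delta$, so
\[
\pH^j(\Delta)|_{X'}=\pH^2(\Delta|_{X'})[j-2]=0.
\]
This proves the support estimate. Consequently every $\pH^j(\Delta)[-j]$ lies in $D^{\geq3}$, and so does every $\ptau_{\geq j}\Delta$.

(2) By (1), the group vanishes for $k>j-3$. So assume $k=j-3\geq2$. The module $P^j_X=\pH^j(\Delta)$ has weights $\leq j-1$. Put $M=W_{j-2}P^j_X$, so that $P^j_X/M$ is pure. We claim that $\dim\Supp M<k$.

Otherwise, let $x$ be a general point of a $k$-dimensional component of $\Supp M$. Then $\sH^{-k}(M)_x$ is nonzero and has weights $\leq j-2-k=1$. It embeds in $\sH^{-k}(P^j_X)_x$, because $P^j_X/M\in D^{\geq-k}$. By (1), the sheaves $\pH^i(\Delta)$ with $i<j$ vanish near $x$, and $\ptau_{\geq j+1}\Delta\in D^{\geq3}$. Hence $\sH^{-k}(P^j_X)_x$ embeds in $\sH^3(\Delta)_x$, which is pure of weight $2$. This contradiction proves the claim.

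Therefore $H^{-k}(X,M)=0$, and $H^{-k}(X,P^j_X)$ embeds in $H^{-k}(X,P^j_X/M)$. We conclude by hard Lefschetz.
\end{proof}

\begin{cor}\label{cor_indep}
In Theorem \ref{thm_main}, condition (1) implies condition (3).
\end{cor}

\begin{proof}
Let $X$ have rational singularities, and suppose that (3) fails. We may assume that $2\leq j\leq d+1$, since $\lambda_{k,j}=0$ otherwise. By Lemmas \ref{lem_IH} and \ref{lem_rational}, the following ranks are constant:
\[
r^a(T^i_X)\ \text{ for }a\leq\min(2,i-2),\qquad r^{-a}(P^i_X)\ \text{ for }i<d,\ a\geq\max(2,i-3).
\]
If $j\leq d$, then $j\leq k+4$, and all ranks in the formula for $\lambda_{k,j}$ are on this list. Let $j=d+1$. As $T^{d+1}_X=0$ and $T^d_X=P^d_X[-d]$, Proposition \ref{prop_formula} gives $\lambda_{0,j}\equiv\lambda_{1,j}\equiv0$. If $k\geq2$, then $k\geq d-2$, and $\lambda_{k,j}\equiv-r^{d-k}(T^d_X)-r^{d-k-1}(T^d_X)$ is constant as well.
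\end{proof}

\section{The suspension construction}

Fix $s\geq2$, and put
\[
b=\lfloor s/2\rfloor,\qquad F=\bP^b\times\bP^{s-b},\qquad A=\sO_F(1,1),\qquad\gamma=\sO_F(1,0).
\]
We use the same letter for a line bundle, its Chern class and their pullbacks. Let $A^\times$ be the complement of the zero section in $A$.

By a \textbf{$\bC^*$-variety} we mean a projective variety $Y\subset\bP^N$, together with integer weights $w_i\leq1$ for the coordinates $y_i$, such that the corresponding $\bC^*$-action preserves $Y$. We form the associated bundle
\[
Y_F=(A^\times\times Y)/\bC^*\ \subset\ \bP\Big(\bigoplus_iA^{\otimes w_i}\Big)
\]
over $F$, where $\bP$ denotes the bundle of lines. It is Zariski locally trivial with fibre $Y$. Let $H=\sO(1)$, so that $y_i$ is a section of $H+w_iA$. The class $H+A$ is globally generated and relatively ample. Hence $L=H+2A$ is ample. Jumps on $Y_F$ always refer to this $L$ and to $\gamma$.

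\begin{defn}
A \textbf{class of degree $m$} for $Y$ is an element of $H^m(Y_F,T^{m+s}_{Y_F})$. A \textbf{perverse class of degree $m$} is an element of $H^m(Y_F,P^{m+s}_{Y_F}[-m-s])$. Either one is \textbf{essential} if its pullback under $U_Y\to Y\hookrightarrow Y_F$ is nonzero, where the second map is the inclusion of a fibre.
\end{defn}

The two complexes restrict to $T^m_Y$ and $P^m_Y[-m]$ on a fibre. A perverse class maps to a class of the same degree, and it is essential if its image is.

\begin{lemma}\label{lem_jump}
If $Y$ has an essential class of degree $m$ killed by $H$ and $A$, then $r^{m+2e}(T^{m+s}_{Y_F})$ jumps for $0\leq e<b$. If $Y$ has an essential perverse class of degree $m$ killed by $H$ and $A$, then $r^{-s}(P^{m+s}_{Y_F})$ jumps.
\end{lemma}

\begin{proof}
In either case, call the class $\alpha\in H^m(Y_F,G)$. We show that $r^{m+2e}(G)$ jumps for $0\leq e<b$.

Consider $\Gamma=\{(z,\bar z)\}\subset\bP^b\times\bP^b\subset F$. On $\Gamma$, the bundle $A$ is topologically trivial, while $\gamma^b\neq0$. A continuous section of $A^\times$ over $\Gamma$ defines a map
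\[
\varphi:\Gamma\times U_Y\to A^\times\times Y\to Y_F
\]
with $\varphi^*H=\varphi^*A=0$. The maps from $A^\times\times Y$ to $Y_F$ and to $Y$ are both smooth. Hence the pullback of $G$ to $A^\times\times Y$ is that of $G|_Y$, and $\varphi^*G$ is pulled back from $U_Y$. By the K\"unneth formula,
\[
\varphi^*(\gamma^b\alpha)=\gamma^b|_\Gamma\times\alpha|_{U_Y}\neq0.
\]
So $\alpha'=\gamma^e\alpha$ satisfies $L\alpha'=0$, and $\gamma\alpha'$ is not in the image of $L$.

Choose $\eta_1,\dots,\eta_r\in H^{m+2e}(Y_F,G)$ such that the $L\eta_i$ form a basis of the image of $L$. The vectors $(L+t\gamma)\eta_1,\dots,(L+t\gamma)\eta_r,\gamma\alpha'$ are independent for $t=0$, hence for all but finitely many $t$. Since $(L+t\gamma)\alpha'=t\gamma\alpha'$, the rank of $L+t\gamma$ exceeds $r$ for $t\gg0$.
\end{proof}

Let $Y$ be a $\bC^*$-variety, and let $q$ be a quadratic form of weight $w\in\{0,1\}$ that does not vanish identically on $Y$. The \textbf{suspension} of $Y$ is
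\[
\Sigma Y=\{[u:v:y]\mid y\in C(Y),\ uv=q(y)\}\subset\bP^{N+2},
\]
where $u$ has weight $1$ and $v$ has weight $w-1$. It is again a $\bC^*$-variety, of dimension $\dim Y+1$. We define $\Sigma^2Y=\Sigma(\Sigma Y)$ using the same form $q$. The following proposition produces all our examples.

\begin{prop}\label{prop_susp}
Suppose that $Y$ has an essential class of degree $m\geq1$. Then
\begin{enumerate}
\item\label{i1} $\Sigma Y$ has an essential class of degree $m+1$ killed by $H$ and $A$;
\item\label{i2} $\Sigma^2Y$ has an essential perverse class of degree $m+2$ killed by $H$ and $A$.
\end{enumerate}
\end{prop}

We begin with a lemma on affine conic bundles.

\begin{lemma}\label{lem_conic}
Let $M_1,M_2$ be line bundles on a variety $B$, and let $q$ be a nonzero section of $M_1\otimes M_2$. Let $B'=\{uv=q\}\subset M_1\oplus M_2$, with projection $f:B'\to B$, and let $\epsilon:\{q\neq0\}\to B$ be the inclusion.
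\begin{enumerate}
\item The functor $f^*[1]$ is perverse $t$-exact.
\item If $H^{a-1}(B,\epsilon_!\epsilon^*G)=0$, then $f^*:H^a(B,G)\to H^a(B',f^*G)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p:M_1\oplus M_2\to B$ be the projection, and let $P$ be perverse on $B$. Since $B'$ is a Cartier divisor, the restriction of the perverse sheaf $p^*P[2]$ to $B'$ lies in perverse degrees $-1$ and $0$. Its part in degree $0$ is the largest quotient of $p^*P[2]$ supported on $B'$. Every simple subquotient of $p^*P[2]$ is a shifted pullback from $B$ \cite[\S4.2]{BBD}, and $B'$ contains no fibre of $p$. So this quotient is zero, and $f^*P[1]$ is perverse.

(2) Choose Hermitian metrics. Rescale $u$ and $v$ by nonnegative real factors so that $uv$ stays fixed and $|u|^2-|v|^2$ is multiplied by $t\in[0,1]$. This is a deformation retraction over $B$ of $B'$ onto $B''=\{|u|=|v|\}$. The map $g:B''\to B$ is proper. It is an oriented circle bundle over $\{q\neq0\}$ and is bijective over $\{q=0\}$. Thus $g_*\bQ=\bQ$ and $R^1g_*\bQ=\epsilon_!\bQ$. Homotopy invariance and the projection formula give a triangle $G\to Rf_*f^*G\to\epsilon_!\epsilon^*G[-1]\xrightarrow{+1}$, which proves the assertion.
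\end{proof}

Write $W=\Sigma Y$ and $X=W_F$. The points $[1:0:0]$ and $[0:1:0]$ of $W$ define disjoint sections $S,S'\subset X$ over $F$. Their complement $X^\circ$ has a projection
\[
f:X^\circ\to Y_F,\qquad[u:v:y]\mapsto[y],
\]
of the kind considered in Lemma \ref{lem_conic}. For a complex $G$ on $X$, let
\[
\delta:H^a(X^\circ,G)\to H^{a+1}(X,G)
\]
be the Mayer--Vietoris map of the cover by $X\setminus S$ and $X\setminus S'$.

The image of $\delta$ is killed by $H$ and $A$. Indeed, a class in the image vanishes on $X\setminus S$, while $H+A$ vanishes on $\{u\neq0\}$. These two open sets cover $X$, so the product is zero. Using $S'$ and $v$, we see that $H+(w-1)A$ also kills the image, and $w-1\neq1$.

\begin{proof}[Proof of Property (\ref{i1})]
Let $\beta$ be an essential class of degree $m$ for $Y$. By Lemma \ref{lem_conic}(1), we have $f^*T^{m+s}_{Y_F}=T^{m+1+s}_X|_{X^\circ}$. So $\alpha=\delta f^*\beta$ is a class of degree $m+1$ for $W$, and it is killed by $H$ and $A$. We show that it is essential.

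Let $U_1,U_2\subset U_W$ be the complements of the $v$-axis and of the $u$-axis. Let $g:U_1\cap U_2\to U_Y$ be the map $(u,v,y)\mapsto y$. Put $G=\pi^*T^m_Y$ and $G'=\pi^*T^{m+1}_W$, so that $G'=g^*G$ on $U_1\cap U_2$. Artin vanishing gives $H^a_c(Y\setminus\{q=0\},T^m_Y)=0$ for $a<m$. By the Gysin sequence, $H^{m-1}(U_Y,\epsilon_!\epsilon^*G)=0$. Hence
\[
g^*:H^m(U_Y,G)\to H^m(U_1\cap U_2,G')
\]
is surjective by Lemma \ref{lem_conic}(2).

Consider the map $\theta:C(Y)\to U_1$, $y\mapsto(1,q(y),y)$. Its restriction to $U_Y$ is a section of $g$. So $g^*$ is bijective, with inverse induced by $\theta$. Moreover, $\pi\circ\theta$ identifies $C(Y)$ with the chart $\{u\neq0\}$ of $W$, so $\theta^*G'=T^{m+1}_{C(Y)}$. The restriction map
\[
H^m(C(Y),T^{m+1}_{C(Y)})\to H^m(U_Y,G)
\]
factors through the stalk $\sH^m(T^{m+1}_{C(Y)})_0$, which vanishes by \eqref{eq_stalk}. It follows that $H^m(U_1,G')\to H^m(U_1\cap U_2,G')$ is zero. By symmetry, the same holds for $U_2$.

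Therefore the Mayer--Vietoris map $H^m(U_1\cap U_2,G')\to H^{m+1}(U_W,G')$ is injective. It sends the nonzero class $g^*(\beta|_{U_Y})$ to $\alpha|_{U_W}$.
\end{proof}

\begin{proof}[Proof of Property (\ref{i2})]
The class $\alpha$ above vanishes on $X\setminus S$. By \eqref{eq_support}, we have $H^{m+1}_S(X,T^{m+2+s}_X)=0$. So $\alpha$ maps to zero in $H^{m+1}(X,T^{m+2+s}_X)$, and it lifts to a perverse class $\tilde\alpha$ of degree $m+1$.

Let $f'$ and $\delta'$ be the maps attached to the suspension of $W$. By Lemma \ref{lem_conic}(1), $\delta'f'^*\tilde\alpha$ is a perverse class of degree $m+2$ for $\Sigma W$. It lies in the image of $\delta'$, so it is killed by $H$ and $A$. It maps to $\delta'f'^*\alpha$, which is essential by the proof of Property (\ref{i1}).
\end{proof}

\section{The toric examples}

Let $Y$ be a $\bC^*$-variety and $q$ a quadratic form. We call $(Y,q)$ a \textbf{toric pair} if the following conditions hold.
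\begin{itemize}
\item[(T1)] $C(Y)$ is a normal affine toric variety, the coordinates are characters of its torus, and their weights are $0$ or $1$.
\item[(T2)] $q=y'y''$ for coordinates $y'$ of weight $1$ and $y''$ of weight $0$.
\item[(T3)] View the character $q$ as a linear function on the cone $\sigma$ defining $C(Y)$. Then the lattice points of $\sigma$ with $q=1$ are exactly the primitive generators of the rays of $\sigma$.
\end{itemize}
For instance, $(\bP^1,y_0y_1)$ with weights $1,0$ is a toric pair. We embed $Y\times\bP^1$ by the Segre map, giving weight $0$ to the coordinates $x_0,x_1$ of the new factor.

\begin{lemma}\label{lem_toric}
Let $(Y,q)$ be a toric pair. Then $(\Sigma Y,q)$ and $(Y\times\bP^1,qx_0x_1)$ are toric pairs, and $Y_F$ is a toric Fano variety with Gorenstein terminal singularities.
\end{lemma}

\begin{proof}
Let $\nabla=\sigma\cap\{q=1\}$. By (T3), this is a lattice polytope whose only lattice points are its vertices. Substitute $v=q/u$. The coordinate ring of $C(\Sigma Y)$ is then spanned by the characters $\chi^\mu u^a$ with $\langle\mu,\nu\rangle\geq0$ and $\langle\mu,\nu\rangle+a\geq0$ for all vertices $\nu$ of $\nabla$. So $C(\Sigma Y)$ is the normal toric variety of the cone over $\nabla\times[0,1]$, and (T1)--(T3) hold.

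The coordinate ring of $C(Y\times\bP^1)$ is spanned by the characters $\chi^\mu x_0^ax_1^{\deg\mu-a}$ with $\mu\in\sigma^\vee$ and $0\leq a\leq\deg\mu$. It is normal. The rays of its cone correspond to the invariant divisors of $Y\times\bP^1$, and are generated by the vectors $(\nu,0)$, $(0,1)$ and $(\deg,-1)$. The character $qx_0x_1$ has value $1$ on each of them. Since $\deg\in\sigma$, every lattice point of the new cone is a lattice point of $\sigma\times0$ plus a nonnegative integer multiple of $(0,1)$ or of $(\deg,-1)$. This gives (T3), and (T1) and (T2) are clear.

By (T3), $C(Y)$ is Gorenstein and terminal \cite[\S11.4]{CLS}, and $q$ cuts out its reduced toric boundary. Hence $Y$ and $Y_F$ are Gorenstein and terminal. The variety $Y_F$ is toric, being the quotient of $A^\times\times Y$ by a subtorus acting freely. Its boundary consists of the divisor of $q$, which has class $2H+A$, and the preimage of the boundary of $F$. Thus
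\[
-K_{Y_F}=2H+A+\sO_F(b+1,s-b+1)=2(H+A)+\sO_F(b,s-b),
\]
which is ample.
\end{proof}

Let $V=\Sigma(\bP^1\times\bP^1)$. This is the complete intersection $u_1v_1=u_2v_2=u_3v_3$ in $\bP^5$, where the $u_i$ have weight $1$ and the $v_i$ have weight $0$. Its singularities are ordinary double points at the six coordinate points, and $H^1(V)=0$. For $2\leq i\leq n$, define
\[
Y(n,i)=\begin{cases}\bP^1\times(\bP^1)^{n-1}&\text{if $i$ is even},\\ V\times(\bP^1)^{n-3}&\text{if $i$ is odd},\end{cases}
\]
with $\bC^*$ acting on the first factor. It is an $n$-dimensional local complete intersection, and Lemma \ref{lem_toric} makes it a toric pair.

\begin{lemma}\label{lem_base}
The variety $Y=Y(n,i)$ has an essential class of degree $i$, and every ample class on $Y_F$ is injective on $H^{i+1}(Y_F)$.
\end{lemma}

\begin{proof}
We have $T^{i+s}_{Y_F}=\bQ_{Y_F}$. So an essential class is an element of $H^i(Y_F)$ whose restriction to $Y$ is not divisible by the hyperplane class.

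Let $i$ be even. Then $Y_F$ is smooth and toric, so $H^{i+1}(Y_F)=0$. The restriction $H^*(Y_F)\to H^*(Y)$ is surjective. An essential class exists because
\[
\dim H^i(Y)=\binom n{i/2}>\binom n{i/2-1}=\dim H^{i-2}(Y).
\]

Let $i$ be odd. The even case and Proposition \ref{prop_susp} give $\alpha\in H^3(V_F)$ with $\alpha|_V\neq0$. As $i-3\leq n-3$, we can choose $\beta\in H^{i-3}((\bP^1)^{n-3})$ not divisible by the hyperplane class. Since $H^1(V)=0$, the K\"unneth formula shows that $\alpha\times\beta$ is essential.

The link of a threefold ordinary double point is $S^2\times S^3$. So the complex $\Delta$ of $Y_F$ is a rank one local system, placed in degree $3$, on six disjoint copies of $F\times(\bP^1)^{n-3}$. These are simply connected and have no odd cohomology. Hence $H^{i+1}(Y_F,\Delta)=0$, and $H^{i+1}(Y_F)$ embeds in $IH^{i+1}(Y_F)$. Since $i+1<n+s$, hard Lefschetz applies.
\end{proof}

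\begin{proof}[Proof of Theorem \ref{thm_main}]
Toric varieties have rational singularities, so (2) implies (1). By Corollary \ref{cor_indep}, it remains to show that (3) implies (2). Choose $s$, $Y=Y(n,i)$ and $X$ as in the table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c|c}
\text{position}&s&n&i&X&\text{jump}\\\hline
k=0,\ 5\leq j\leq d&2&d-3&j-3&(\Sigma Y)_F&r^{j-2}(T^j_X)\\
k\geq2,\ k+5\leq j\leq d&k&d-k-2&j-k-3&(\Sigma^2Y)_F&r^{-k}(P^{j-1}_X)\\
j=d+1,\ 2\leq k\leq d-3&k&d-k-1&n&(\Sigma Y)_F&r^{d-k}(T^d_X)\\
k=1,\ 6\leq j\leq d&2&d-3&j-4&(\Sigma Y)_F&r^{j-3}(T^{j-1}_X)
\end{array}
\]
In every row, $2\leq i\leq n$ and $\dim X=d$. By Lemma \ref{lem_toric}, $X$ is a toric Fano variety with Gorenstein terminal singularities. The rank in the last column jumps by Lemma \ref{lem_base}, Proposition \ref{prop_susp} and Lemma \ref{lem_jump}. Since $r^{d-k}(T^d_X)=r^{-k}(P^d_X)$, Corollary \ref{cor_jump} settles the first three rows.

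For the last row, Proposition \ref{prop_formula} shows that it suffices to prove that $r^{-2}(P^{j-1}_X)$ and $r^{j-3}(T^j_X)$ are constant. We show that both maps are injective for every ample class.

The open set $X^\circ$ is a local complete intersection and $j-1<d$. So $P^{j-1}_X$ is supported on $S\sqcup S'$. By local triviality over $F$, it is a local system placed in degree $-2$. This local system is constant because $F$ is simply connected. Hence every ample class is injective on $H^{-2}(X,P^{j-1}_X)$.

Next, $j-3=i+1$ and $T^j_X|_{X^\circ}=\bQ$. By \eqref{eq_support}, the restriction $H^{i+1}(X,T^j_X)\to H^{i+1}(X^\circ)$ is injective. The open set $\{q\neq0\}\subset Y_F$ is a bundle over $F$ with fibre $(\bC^*)^n$. Its cohomology with compact supports therefore vanishes in degree $i<n$. By Lemma \ref{lem_conic}(2), the map $f^*:H^{i+1}(Y_F)\to H^{i+1}(X^\circ)$ is surjective. By (T2), $f$ has the section $[y]\mapsto[y':y'':y]$. Restriction to this section thus embeds $H^{i+1}(X,T^j_X)$ in $H^{i+1}(Y_F)$. An ample class on $X$ restricts to an ample class on the section, so Lemma \ref{lem_base} completes the proof.
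\end{proof}

\begin{ex}\label{ex_five}
For $d=5$ we get $X=V_F$ with $F=\bP^1\times\bP^1$. The polytope of $V$ is an octahedron, so $IH^2(V)$ and $IH^4(V)$ have dimension $5$, and $IH^3(V)=0$. From $b_2(V)=1$ and the exact sequence
\[
0\to H^2(V)\to IH^2(V)\to\bQ^6\to H^3(V)\to0
\]
we get $b_3(V)=2$. Also $b_4(V)=\dim IH^4(V)=5$.

Each pair $(u_i,v_i)$ exhibits $V$ as a suspension. The resulting class in $H^3(X)$ restricts to a nonzero class on $V$ that can be supported at either of the two corresponding double points. So the three classes span $H^3(V)$. Hence $H^3(X)\cong H^3(V)$, and this group is killed by $H$ and $A$. By the proof of Lemma \ref{lem_jump}, $\gamma$ is injective on it. The Leray differential $H^4(V)\to H^2(F)\otimes H^3(V)$ therefore has rank $2$, which gives $b_4(X)=6$ and $b_2(X)=3$. For the embedding by $H+\sO_F(a_1,a_2)$ with $a_1,a_2\geq2$, we obtain
\[
\lambda_{0,5}=\lambda_{2,6}=\dim H^4(U_X)=\begin{cases}5&\text{if }a_1=a_2,\\3&\text{if }a_1\neq a_2.\end{cases}
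\]
\end{ex}

\section{The examples with prescribed singularities}

\begin{proof}[Proof of Theorem \ref{thm_sing}]
Proposition \ref{prop_small} shows that (1) implies (2). Assume (2), and write $Z=\Spec R$ and $n=\dim Z-1\geq1$. Choose $\ell$ such that the $\ell$-th Veronese subring of $R$ is generated by $R_\ell$. Embed $Y=\Proj R$ by $R_\ell$, and give all coordinates weight $0$. Then $C(Y)=Z/\mu_\ell$ and $Y_F=Y\times F$. The variety $Y$ has quotient singularities, so it is a rational homology manifold.

The link of $Z$ is a closed connected oriented $(2n+1)$-manifold that is not a rational homology sphere. By Poincar\'e duality, $H^m(Z\setminus0)\neq0$ for some $1\leq m\leq n$. This group equals $H^m(U_Y)$, because $\mu_\ell\subset\bC^*$ acts trivially on cohomology. By hard Lefschetz, $H^m(Y)\to H^m(U_Y)$ is surjective. So $Y$ has an essential class of degree $m$.

Take a general quadratic form $q$, and put $X=(\Sigma Y)_F$, $d=\dim X$ and $j=m+1+s$. By Proposition \ref{prop_susp} and Lemma \ref{lem_jump} with $e=b-1$, one of $r^{j-2}(T^j_X)$ and $r^{j-3}(T^j_X)$ jumps.

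We now construct a finite cover of $X$ with the required singularities, by the method of Kresch and Vistoli \cite{KrV}. Let
\[
E=\{(x,u,v,z)\mid x\in F,\ u\in A_x,\ v\in A_x^{-1},\ z\in Z,\ uv=q(z),\ (u,v,z)\neq0\}.
\]
By Bertini's theorem, $E$ is smooth where $z\neq0$. Each of the open sets $\{u\neq0\}$ and $\{v\neq0\}$ is isomorphic to $A^\times\times Z$. Let $\bC^*$ act on $Z$ through the grading, and on $u,v$ with weight $\ell$. Then $X=E/\bC^*$. In particular, $X$ is normal.

Fix $r>d$, and let $\bC^*$ act on $\bP^{2r-1}=\bP(\bC^r\oplus\bC^r)$ by $t[\xi:\eta]=[\xi:t\eta]$. Put $Q=(E\times\bP^{2r-1})/\bC^*$. Raising the coordinates of $\bP^{2r-1}$ to the $\ell$-th power maps $Q$ finitely onto a projective bundle over $X$. So $Q$ is projective, and the fibres of $Q\to X$ have dimension $2r-1$. The open set $Q^\circ=\{\xi\neq0,\ \eta\neq0\}$ is a locally trivial $E$-bundle over $\bP^{r-1}\times\bP^{r-1}$. Its complement has dimension $d+r-1<2r-1$.

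Embed $Q$ in a projective space, and let $X'$ be its intersection with $2r-1$ general hypersurfaces of degree greater than $d$. Containing a given subvariety of positive dimension imposes more than $d$ conditions on such a hypersurface. Since $\dim X=d$, each successive hypersurface lowers the dimension of every fibre over $X$. So $\rho:X'\to X$ is finite and surjective. By Bertini's theorem, $X'$ is irreducible, lies in $Q^\circ$, and is cut out transversally on both the smooth locus and the singular locus of $Q^\circ$. By the implicit function theorem, its germ at each singular point is $(Z\times\bC^s,0)$.

As $X$ is normal, the trace makes $\bQ_X$ a direct summand of $\rho_*\bQ_{X'}$. As $\rho_*$ is $t$-exact, we get $\rho_*T^j_{X'}=T^j_X\oplus G$ for some complex $G$. Thus
\[
r^a(T^j_{X'},\rho^*(L+t\gamma))=r^a(T^j_X,L+t\gamma)+r^a(G,L+t\gamma).
\]
For $t\gg0$, the last term is at least its value at $t=0$. So one of $r^{j-2}(T^j_{X'})$ and $r^{j-3}(T^j_{X'})$ jumps with respect to $\rho^*L$ and $\rho^*\gamma$. By Corollary \ref{cor_jump}, $X'$ has dependent $(0,j)$-Lyubeznik number.
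\end{proof}

\begin{rmk}\label{rmk_cusp}
Weighted homogeneity cannot be dropped from Theorem \ref{thm_sing}. Let $Z$ be a cusp surface singularity, so that its minimal resolution has a cycle of rational curves as exceptional set. The first cohomology of its link is one-dimensional of weight $0$. In particular, $Z$ is not a rational homology manifold.

Let $X$ be a singular projective variety all of whose singular germs are $(Z\times\bC^s,0)$. Then $d=s+2$, and $\Delta=\mathcal V[-2]$ for a rank one local system $\mathcal V$ of weight $0$ on the smooth projective singular locus $S$. So $\bQ_X[d]$ is perverse. The connecting maps $IH^a(X)\to H^{a-1}(S,\mathcal V)$ vanish, since their source and target are pure of different weights. This gives exact sequences
\[
0\to H^{a-2}(S,\mathcal V)\to H^a(X)\to IH^a(X)\to0.
\]
By hard Lefschetz for the outer terms, every ample class is injective on $H^a(X)$ for $a<d$. By Proposition \ref{prop_formula}, the Lyubeznik numbers of $X$ are independent of the embedding.
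\end{rmk}

Cusps are not rational singularities, and our construction needs a $\bC^*$-action on $Z$. This leaves the following open.

\begin{question}
Does Theorem \ref{thm_sing} hold for every isolated rational singularity $Z$?
\end{question}

\end{document}
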